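# Exact thermodynamics from coarse-grained pair potentials with a binary internal label

Claude

*Autonomous unpublished manuscript*

## Abstract

A pair potential fitted to the pair distribution function of a fluid with many-body forces reproduces its compressibility, but in general not its pressure or chemical potential. It also changes with the ensemble used in the fit. We show that these defects disappear if each coarse-grained particle carries a fluctuating label with two values. For any $n$, we construct isotropic pair potentials that reproduce exactly the pair distribution function, the chemical potential, the pressure, and the first $n$ density derivatives of the pressure. The same potentials are exact in the canonical, grand-canonical, and isothermal-isobaric ensembles. We prove this at sufficiently low density for many-body forces of any strength. For weak many-body forces we prove it at any density, under explicit regularity assumptions on a reference pair fluid.

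## I. Introduction

Coarse graining turns the interactions of a molecular fluid into many-body interactions among a few sites. In the structural approach these are replaced by a density-dependent pair potential that reproduces the pair distribution function $g(r)$. By Henderson's theorem [1,2] this potential is unique, so no freedom is left to correct the thermodynamics. This representability problem is well documented [3–5]. For water, for instance, either the pressure or the compressibility can be fitted with an isotropic pair potential [6].

D'Adamo, Pelissetto, and Pierleoni [7] quantified the problem. They compared the passive prescription, in which the potential is held fixed when the free energy is differentiated, with the active one, in which it follows the density. The passive prescription is the more accurate, and their expansions give (we set $k_BT=1$)

$$P_{CG}-P=-\tfrac16 I_2\rho^3+O(\rho^4),\qquad \mu_{CG}-\mu=-\tfrac12 I_2\rho^2+O(\rho^3),\tag{1}$$

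where $I_2$ is an integral of the three-body interaction. They also showed that matching $g(r)$ at fixed density, fugacity, or pressure produces three different potentials.

The established remedies abandon pair additivity. Volume potentials [8,9] restore the bulk equation of state, but do not apply to strongly inhomogeneous systems. Local-density potentials [10,11] are many-body terms whose accuracy is assessed numerically. Rigorous work on the inverse problem [12–14] recovers the ordinary pair potential, to which Eq. (1) applies.

Here we keep the energy pairwise and give each particle an internal label. The use of internal states is not new. Sear [15] showed that a fluctuating internal variable generates an attractive triplet interaction, and internal states are the basis of ultra-coarse-graining [16]. Our contribution is to show that one binary label can make the errors in Eq. (1) vanish identically, together with the errors in any finite number of derivatives of the pressure, while $g(r)$ remains exact. We know of no earlier result of this kind for a pairwise model.

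Section II defines the model. In Sec. III we show that the label gives independent control of any finite number of cluster coefficients. Section IV solves the matching problem, first at low density and then for dense fluids. Other ensembles and densities are treated in Sec. V, and Sec. VI summarizes the results and their limits.

## II. Labelled pair potentials in the canonical ensemble

We consider a homogeneous, isotropic fluid in three dimensions, at fixed temperature and in the thermodynamic limit. Each molecule is represented by one site. Writing the excess free energy per unit volume as $\rho^2F(\rho)$, we have

$$\mu^{\rm exc}=2\rho F+\rho^2F',\qquad P=\rho+\rho^2F+\rho^3F',\qquad K\equiv\frac{\partial P}{\partial\rho}=1+2\rho F+4\rho^2F'+\rho^3F''.\tag{2}$$

The compressibility relation [17] is

$$K^{-1}=1+\rho\int d^3r\,[g(r;\rho)-1].\tag{3}$$

In the coarse-grained (CG) model each particle has a label $a\in\{1,2\}$, with a priori probabilities $p_1=1-p$ and $p_2=p\le 1/2$. We call label 1 common and label 2 rare. The partition function is

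$$Z_N=\frac1{N!}\sum_{a_1,\dots,a_N}\prod_i p_{a_i}\int d^{3N}r\,\exp\Big[-\sum_{i<j}V_{a_ia_j}(r_{ij})\Big].\tag{4}$$

There is no volume term. Since $p_1+p_2=1$, there is also no adjustable constant in the chemical potential. The function $g_{CG}$ counts pairs regardless of their labels.

We fix the potentials and set $\Delta(\sigma)=F_{CG}(\sigma)-F(\sigma)$, where $\sigma$ is a running density. The model is called *exact to order $n$ at density $\rho$* if

$$g_{CG}(r;\rho)=g(r;\rho)\ \text{ for all } r,\qquad \Delta^{(j)}(\rho)=0\ \text{ for } 0\le j\le n+1.\tag{5}$$

By Eq. (2), it then reproduces $\mu$, $P$, and $\partial^jP/\partial\rho^j$ for $j\le n$. For $n\ge1$ the condition with $j=0$ follows from the others. Indeed, equal pair distributions give equal $K$, and Eq. (2) then gives $\Delta(\rho)=0$.

We use potentials of the form

$$e^{-V_{ab}}=e^{-V_0-\varphi}(1+k_{ab}),\qquad k_{11}=0,\quad k_{22}=u(r/R),\quad k_{12}=k_{21}=-\frac{p\,u(r/R)}{2(1-p)}.\tag{6}$$

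Here $V_0$ is a reference potential, $\varphi$ is a correction that will enforce the structure, and $R$ is a scale factor. By construction $\sum_{ab}p_ap_bk_{ab}=0$, so the labels leave an isolated pair unchanged. The radial function $u$ satisfies

$$u=-1\ \ (r<r_0),\qquad |u|\le\tfrac12\ \ (r_0\le r\le r_1),\qquad u=0\ \ (r>r_1).\tag{7}$$

Rare particles thus have a mutual hard core. At most $(2r_1/r_0+1)^3$ of them lie within a distance $r_1R$ of any point. Hence, for any $m$ labelled particles,

$$\prod_{i<j}(1+k_{a_ia_j})\le e^{Bm},\tag{8}$$

with $B$ independent of $p$ and $R$.

We will also use the tree-graph inequality [18,19]. If complex numbers $f_{ij}$ satisfy $\prod_{i<j\in I}|1+f_{ij}|\le e^{B|I|}$ for every $I\subset\{1,\dots,m\}$, then

$$\Big|\sum_{G\ \rm connected}\ \prod_{ij\in G}f_{ij}\Big|\le e^{Bm}\sum_{T\ \rm tree}\ \prod_{ij\in T}|f_{ij}|.\tag{9}$$

Below, $C$ denotes a constant whose value may change from line to line.

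## III. Many-body interactions generated by the labels

### A. Leading cluster coefficients

For a set $Y$ of $m\ge2$ positions define

$$w(Y)=\sum_{\rm labels}\prod_ip_{a_i}\sum_{G\ {\rm connected\ on}\ Y}\ \prod_{ij\in G}k_{a_ia_j}(r_{ij}).\tag{10}$$

This vanishes for $m=2$. Each rare vertex carries a factor $p$. Each common vertex is bonded only to rare ones, and each such bond is of order $p$. Therefore

$$w(Y)=p^m\,[\,U_m(Y/R)+O(p)\,].\tag{11}$$

The kernel $U_m$ collects the graphs in which every common vertex is a leaf, attached by a bond $-u/2$. Both terms in brackets are bounded and vanish if the diameter of $Y/R$ exceeds $mr_1$.

Let $c_m[u]$ be $1/m!$ times the integral of $U_m$ with one point fixed. Let $\Pi(\zeta)=\zeta+\sum_{s\ge2}b_s[u]\zeta^s$ be the formal activity series for the pressure of a gas with Mayer function $u$, and let $\bar u=\int u\,d^3r$. Summing over the leaves attached to each rare vertex gives

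$$y+\sum_{m\ge2}c_m y^m=\Pi\big(y\,e^{-\bar uy/2}\big).\tag{12}$$

In particular $c_2=0$ and

$$c_3=\frac{\bar u^2}8+\frac16\int d^3r\,d^3s\;u(r)\,u(s)\,u(|\mathbf r-\mathbf s|).$$

The first term is an attraction of the type found in Ref. [15]. The second can have either sign. We now show that the higher coefficients are equally free.

### B. Independent control of the coefficients

**Proposition.** *For every $M\ge3$ there are $\delta,r_0,r_1>0$ and functions $u_\theta$ satisfying Eq. (7), with $\theta=(\theta_3,\dots,\theta_M)\in Q=[-\delta,\delta]^{M-2}$, such that $u_\theta$ is continuous in $\theta$ in the supremum norm and*

$$|c_m[u_\theta]-\theta_m|\le\delta/4,\qquad 3\le m\le M.\tag{13}$$

*Proof.* We first find the virial data that $u$ must have, and then realize them with ring diagrams.

*Step 1: irreducible integrals.* Let $D_m$ be $1/(m-1)!$ times the sum of the integrals of all two-connected graphs on $m$ vertices with $u$ bonds, with $D_2=\bar u$. Mayer's theorem [17] states that

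$$\ln(\zeta/\nu)=-\sum_{m\ge2}D_m\nu^{m-1},\qquad \nu=\zeta\Pi'(\zeta).$$

By Eq. (12), $c_m$ is therefore a polynomial in $D_2,\dots,D_m$.

Conversely, define $\Pi_\theta$ by $\Pi_\theta(ye^{-y})=y+\sum_m\theta_my^m$. Its coefficients $D_m(\theta)$ are polynomials in $\theta$, with $D_2(\theta)=2$, and they give $c_m=\theta_m$. It suffices to approximate them uniformly on $Q$.

At $\theta=0$ we have $\nu=y/(1-y)$, so that $\ln(\zeta/\nu)=-\ln(1+\nu)-\nu/(1+\nu)$. Hence

$$D_m(0)=(-1)^m\Big(1+\int_0^1s^{m-2}ds\Big).\tag{14}$$

*Step 2: positive weights.* Let $s_i\in(0,1)$ and $\omega_i>0$, with $1\le i\le M-2$, be the Gauss–Legendre nodes and weights on $[0,1]$. They integrate $s^{m-2}$ exactly for $m\le M$. The Vandermonde system

$$D_m(\theta)=(-1)^m+\sum_{i=1}^{M-2}\lambda_i(\theta)(-s_i)^m,\qquad3\le m\le M,$$

has a unique solution, continuous in $\theta$. By Eq. (14), $\lambda_i(0)=\omega_i/s_i^2>0$. We choose $\delta$ so that all $\lambda_i$ are positive on $Q$, and we set $s_0=\lambda_0=1$.

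Now take a step function equal to $-s_i$ on consecutive intervals of lengths $4\pi^2\lambda_i(\theta)$. Append a step of small height $\eta>0$ whose length makes the total integral zero. This step changes the integral of the $m$th power by $O(\eta^{m-1})$. Convolve the result with a narrow smooth probability kernel.

We obtain smooth functions $\chi_\theta$, supported in a common interval $[0,t_0]$, such that $|\chi_\theta|\le1$, $\int\chi_\theta=0$, and

$$\frac1{4\pi^2}\int\chi_\theta(t)^m\,dt\ \text{ is as close as we wish to }D_m(\theta)\tag{15}$$

for $3\le m\le M$, uniformly on $Q$.

*Step 3: only rings survive.* Let $\tau$ be smooth, equal to 1 near the origin and to 0 beyond 1, with $0\le\tau\le1$. For large $\kappa$, define a rapidly decaying radial function $v$ through its Fourier transform

$$\hat v(q)=2\tau(\kappa q)+\chi_\theta\big(\kappa^2(q-\kappa)\big).\tag{16}$$

Its support lies in the union $A$ of a ball of radius $1/\kappa$ and the shell $S=\{\kappa\le q\le\kappa+t_0/\kappa^2\}$. The volume $|A|$ stays bounded as $\kappa\to\infty$.

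We have $D_2[v]=\hat v(0)=2$. For $m\ge3$, the $(m-1)!/2$ rings contribute to $D_m[v]$ the amount

$$\frac12\int\frac{d^3q}{(2\pi)^3}\,\hat v^m=\frac1{4\pi^2}\int\chi_\theta^m\,dt+O(\kappa^{-3}).\tag{17}$$

Ring dominance is familiar for weak long-range forces [20]. In the present limit it can be proved as follows.

Take a two-connected graph that is not a ring, choose a spanning tree, and use the momenta of the remaining bonds as loop momenta. Some tree bond belongs to at least two fundamental cycles. Otherwise these cycles would be edge-disjoint and would be the only cycles, contradicting two-connectivity. That bond carries a momentum $\pm\mathbf q_1\pm\mathbf q_2+\mathbf q'$, where $\mathbf q'$ depends only on the other loop momenta. Since $\hat v$ and $|A|$ are bounded, the graph integral is at most

$$C\sup\,(1_A*1_A*1_A).$$

Any convolution containing the small ball is $O(\kappa^{-3})$. For the shell, bipolar coordinates give

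$$(1_S*1_S)(\mathbf d)\le\frac{2\pi}{d}\Big(\int_\kappa^{\kappa+t_0/\kappa^2}q\,dq\Big)^2\le\frac{C}{\kappa^2d}.$$

The average of $1/|\mathbf q-\mathbf q'|$ over a sphere of radius $q\ge\kappa$ is at most $1/\kappa$. Thus $1_S*1_S*1_S\le C\kappa^{-3}$, and all graphs other than rings are $O(\kappa^{-3})$.

*Step 4: amplitude and cutoffs.* We have

$$v(r)=\frac1{2\pi^2}\int\hat v(q)\,\frac{\sin qr}{qr}\,q^2dq.$$

The ball contributes $O(\kappa^{-3})$. The $q$ derivative of $\sin(qr)/(qr)$ is bounded by $2/q$, so across the shell this function varies by $O(\kappa^{-3})$, uniformly in $r$. Since $\int\chi_\theta=0$, it follows that $\sup|v|=O(\kappa^{-3})$. We fix $\kappa$ so large that $|v|\le1/2$ and the errors in Step 3 are as small as required.

Finally, let $u_\theta$ equal $-1$ for $r<r_0$, $v$ for $r_0\le r\le r_1$, and 0 beyond $r_1$. As $r_0\to0$ and $r_1\to\infty$, the difference $u_\theta-v$ stays bounded and tends to zero in $L^1$, uniformly on $Q$. Every connected graph integral then converges. To see this, replace one bond at a time, integrate along a spanning tree through that bond, and bound the other bonds by their suprema.

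Thus $D_m[u_\theta]$ approximates $D_m(\theta)$ as closely as required, and Eq. (13) follows. ∎

## IV. Matching structure and thermodynamics

Fix $n\ge1$, set $M=n+3$, and use $u=u_\theta$ in Eq. (6). For each $\theta$ we will choose $\varphi$ so that $g_{CG}=g$ at density $\rho$. The remaining conditions in Eq. (5) are $G(\theta)=0$, where

$$G_m(\theta)=-\frac{\Delta^{(m-2)}(\rho)}{(m-2)!\;p^mR^{3(m-1)}},\qquad3\le m\le M.\tag{18}$$

It is enough to show that $G$ is continuous and that

$$|G_m(\theta)-\theta_m|\le\delta\qquad\text{on }Q.\tag{19}$$

The map $\theta\mapsto\theta-G(\theta)$ then sends $Q$ into itself, and Brouwer's theorem provides a zero of $G$.

### A. Low-density regime

Let $\psi(r)=(1+r)^{-\gamma}$ with $\gamma>3$, and let $\|\varphi\|_\psi=\sup|\varphi|/\psi$. This is the type of norm used in Ref. [13], and $\psi*\psi\le C\psi$. Let $g_0=e^{-V_0}$ be the zero-density limit of $g$. We assume that the underlying fluid has an ordinary low-density expansion, in the following sense.

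- **(H1)** $\|g_0-1\|_\psi<\infty$, and $V_0-\varepsilon_0\psi$ is stable for some $\varepsilon_0>0$. Stable means that the energy of $m$ particles is at least $-Bm$ for some $B$. This holds for superstable potentials [21], with hard or soft cores.
- **(H2)** $g(r;\rho)=g_0(r)e^{\ell(r;\rho)}$, with $\|\ell\|_\psi\to0$ as $\rho\to0$.
- **(H3)** The virial series $F(\sigma)=\sum_{m\ge2}A_m\sigma^{m-2}$ converges near zero, and Eq. (3) holds.

The molecules may be polyatomic, and the many-body forces need not be weak.

**Theorem 1.** *Assume (H1)–(H3). For every $n\ge1$ there is $\rho_0>0$ such that, at each density $0<\rho<\rho_0$, a stable model of the form (6) is exact to order $n$. The parameters $p$ and $R$ do not depend on $\rho$.*

*Proof.*

*Step 1: choice of $p$ and $R$.* Let $b_m$ and $A_m^{CG}$ be the activity and free-energy coefficients of the CG model. At $\varphi=0$ its Mayer function is

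$$f_{ab}=k_{ab}+(g_0-1)(1+k_{ab}).$$

The second term is bounded, and so is its $L^1$ norm, uniformly in $R$. A spanning-tree estimate shows that graphs containing it contribute $O(R^{3(m-2)})$ to $b_m$. By Eq. (11),

$$\lim_{R\to\infty}b_m/R^{3(m-1)}=p^m[c_m+O(p)].$$

The usual inversion of the activity series gives $A_m^{CG}=-b_m$ plus a combination of products $b_{m_1}\cdots b_{m_s}$, with $s\ge2$ and $\sum_i(m_i-1)=m-1$. After division by $R^{3(m-1)}$, these products are $O(p^{m+1})$ in the limit. The coefficients $A_m$ of the underlying fluid are fixed numbers.

Using Eq. (13), we can therefore fix a small $p$, and then a large $R$, such that

$$\left|\frac{A_m-A_m^{CG}}{p^mR^{3(m-1)}}-\theta_m\right|\le\frac\delta2\qquad(\varphi=0,\ \theta\in Q,\ 3\le m\le M).\tag{20}$$

*Step 2: convergent expansions.* Allow $\varphi$ to be complex, with $\|\varphi\|_\psi<\varepsilon_0$. By (H1) and Eq. (8), the hypothesis of Eq. (9) holds with a constant $B$ independent of $\varphi$ and $\theta$. Moreover $|f_{ab}|\le C\psi$.

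There are $m^{m-2}$ trees on $m$ vertices. The series in the activity $z$ therefore converge uniformly in a fixed disk. Their sums are analytic in $\varphi$ and continuous in $\theta$, and they satisfy Eq. (3) term by term.

The density is $z+O(z^2)$. After inversion, $F_{CG}(\sigma)$ is analytic and uniformly bounded in a fixed disk $|\sigma|<\rho_1$. At density $\rho$ the label fractions are $x_a=p_a+O(\rho)$, with $x_1+x_2=1$.

Separating the bond between the two root vertices, the pair densities are

$$\rho^{(2)}_{ab}(r)=e^{-V_{ab}(r)}\,[\rho^2x_ax_b+\Gamma_{ab}(r)].$$

Here $\Gamma_{ab}$ is the sum of connected graphs with at least three vertices and no bond between the roots.

Deleting that bond preserves stability, with $B$ replaced by $3B$. Indeed, the factors that do not involve the second root are bounded by stability, and each remaining factor is at most $e^{2B}$. Hence Eq. (9) applies to $\Gamma_{ab}$. In each tree, the path between the roots gives a convolution of functions $\psi$, and the other bonds integrate to constants. Thus $\|\Gamma_{ab}\|_\psi\le C\rho^3$.

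Summing over labels gives $g_{CG}=g_0e^{-\varphi}\,\Omega[\varphi,\theta]$. Since $\sum_{ab} p_ap_bk_{ab}=0$,

$$\Omega-1=\sum_{ab}k_{ab}(x_ax_b-p_ap_b)+\sum_{ab}(1+k_{ab})\frac{\Gamma_{ab}}{\rho^2},\qquad\|\Omega-1\|_\psi\le C\rho.\tag{21}$$

*Step 3: structure.* The condition $g_{CG}=g$ is satisfied if

$$\varphi=\ln\Omega[\varphi,\theta]-\ell.\tag{22}$$

This is the fixed-point equation of iterative Boltzmann inversion. On the real ball $\|\varphi\|_\psi\le\varepsilon_0/2$, the right-hand side has norm at most $C\rho+\|\ell\|_\psi$. By Cauchy's estimate, its Lipschitz constant is $O(\rho)$.

For small $\rho$ it is therefore a contraction of the ball. Its fixed point $\varphi_\theta$ is continuous in $\theta$ and tends to zero uniformly as $\rho\to0$.

*Step 4: thermodynamics.* The uniform bounds of Step 2 give

$$\frac{\Delta^{(m-2)}(\rho)}{(m-2)!}=A^{CG}_m\big|_{\varphi=0}-A_m+O(\rho+\|\varphi_\theta\|_\psi).$$

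For small $\rho$, Eq. (20) then implies Eq. (19), and $G$ is continuous. ∎

### B. Dense fluids with weak many-body forces

Now let $\rho>0$ be arbitrary. Let $V_0$ be a pair potential with a hard core of unit diameter, finite outside the core. We perturb it by Euclidean-invariant many-body potentials $W(Y)$, $|Y|\ge2$, with norm

$$\|W\|=\sup_{X,\ x\in X}\ \sum_{Y\subset X,\ x\in Y}\Lambda^{|Y|}|W(Y)|.\tag{23}$$

The supremum is over hard-core configurations $X$, and $\Lambda\ge1$. The Axilrod–Teller interaction, for example, has finite norm. The pair potentials form a subspace $\mathcal X$, which is closed under pointwise products.

We call the reference fluid *regular at $\rho$* if the following hold for some $\Lambda$.

- **(R1)** $F(\sigma,W)$ and $L(\sigma,W)=\ln g+V_0\in\mathcal X$ are analytic near $(\rho,0)$. For real arguments Eq. (3) holds, and $\sigma^2DF[W']$ is the mean of $W'$ per unit volume. Here $D$ denotes differentiation with respect to $W$.
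- **(R2)** For real $\sigma$ near $\rho$ and small real pair perturbations, the $m$-particle densities obey $\rho^{(m)}\le C^m$. They tend to $\sigma^m$ when all mutual distances diverge.
- **(R3)** The restriction $H$ of $DL(\rho,0)$ to $\mathcal X$ has a bounded inverse.

The first two conditions describe a fluid away from phase transitions. The third says that the ordinary inversion of $g(r)$ is locally solvable.

**Theorem 2.** *Suppose that $V_0$ is regular at $\rho$. For every $n\ge1$ there is $\varepsilon>0$ such that each fluid with interaction $V_0+W_*$, $\|W_*\|<\varepsilon$, has a model of the form (6) that is exact to order $n$ at density $\rho$.*

*Proof.* Set $p=y/R^3$, with $y$ small and $R$ large.

*Step 1: summing over labels.* For a hard-core configuration $X$, let $E(X)$ be the label average of $\prod_{i<j}(1+k_{a_ia_j})$. Expanding in connected components shows that $E(X)$ is the sum, over families of disjoint subsets $Y\subset X$, of $\prod w(Y)$.

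Apply Eqs. (8) and (9) with the counting of powers of $p$ that led to Eq. (11). Then $|w(Y)|$ is at most $(Cp)^{|Y|}$ times the number of trees on $Y$ with no bond longer than $r_1R$. Each particle has at most $CR^3$ neighbors within that distance. Hence

$$\sum_{Y\ni x,\ |Y|=m}|w(Y)|\le(Cp)^m(CR^3)^{m-1}\frac{m^{m-2}}{(m-1)!}\le R^{-3}(C'y)^m.\tag{24}$$

We use the Kotecký–Preiss theorem [22] in the following form. Suppose that $\sum_{Y\ni x}(e\Lambda)^{|Y|}|w(Y)|\le1$ for every $x$. Then $\ln E(X)=-\sum_{Y\subset X}W(Y)$ with $\|W\|\le1$. Each $W(Y)$ is analytic in the weights of the subsets of $Y$, and equals $-w(Y)$ to first order.

For small $y$, Eq. (24) shows that this hypothesis survives multiplication of $w$ by any complex number of modulus up to $R^3$. Cauchy's estimate then gives a potential $W_\theta$, continuous in $\theta$, with

$$\|W_\theta\|=O(R^{-3}),\qquad\|W_\theta+w\|=O(R^{-6}).\tag{25}$$

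After summation over labels, the CG model is exactly the fluid with interaction $V_0+\varphi+W_\theta$.

*Step 2: the mean of $W_\theta$.* Let $\xi\in\mathcal X$ be real, and let $t$ and $\sigma-\rho$ be small and real. Replace $W_\theta$ by $-w$, insert Eq. (11), and rescale the positions by $R$. Dominated convergence and (R2) give

$$\lim_{R\to\infty}R^3\,DF(\sigma,t\xi)[W_\theta]=-\sum_{m\ge3}c_m[u_\theta]\,y^m\sigma^{m-2},\tag{26}$$

uniformly in $\theta$. The tree bound dominates the $m$th term by $(Cy)^m$, and it also gives $|c_m|\le C^m$.

By (R1) and Eq. (25), the functions on the left are analytic in $(\sigma,t)$ and uniformly bounded. By Vitali's theorem, their derivatives converge as well. The limit does not depend on $t$, so

$$D^2F(\rho,0)[\xi,W_\theta]=o(R^{-3}).\tag{27}$$

*Step 3: structure.* By (R3) and the implicit function theorem, the equation

$$L(\rho,\varphi+W_\theta)=L(\rho,W_*)$$

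has a small solution $\varphi$, analytic in $(W_\theta,W_*)$. This enforces $g_{CG}=g$.

Consider first $W_*=0$. Then $\varphi=\varphi_1+O(R^{-6})$, where $Dg[\varphi_1+W_\theta]=0$ at $(\rho,0)$. For a pair perturbation, $DF[\varphi]=\frac12\int\varphi\,g\,d^3r$. Therefore

$$\Delta(\sigma)=DF(\sigma,0)[W_\theta]+\frac12\int d^3r\,\varphi_1(r)\,g(r;\sigma)+O(R^{-6}),\tag{28}$$

and the same error bound holds for the $\sigma$ derivatives.

*Step 4: thermodynamics.* For $j\ge1$, the function $(\partial_\sigma^jg)/g$ is a polynomial without constant term in the derivatives of $L$. It thus belongs to $\mathcal X$. By (R3), there is $\xi_j\in\mathcal X$ with $\partial^j_\sigma g=Dg[\xi_j]$ at $(\rho,0)$. The symmetry of $D^2F$ and Eq. (27) give

$$\tfrac12\int\varphi_1\,\partial_\sigma^jg=\tfrac12\int\xi_j\,Dg[\varphi_1]=-\tfrac12\int\xi_j\,Dg[W_\theta]=-D^2F[\xi_j,W_\theta]=o(R^{-3}).$$

Only the first term of Eq. (28) therefore contributes to $G$ in the limit. Since $p^mR^{3(m-1)}=y^mR^{-3}$, Eq. (26) yields

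$$\lim_{R\to\infty}G_m(\theta)=c_m[u_\theta]+O(y),$$

uniformly on $Q$.

We fix $y$ small and then $R$ large, so that $|G_m-\theta_m|\le\delta/2$ for $W_*=0$. The map $G$ is continuous in $(\theta,W_*)$ and $Q$ is compact. Hence Eq. (19) holds for all sufficiently small $W_*$. ∎

## V. Other ensembles and other densities

The model (4) has an ordinary pair Hamiltonian. Its virial pressure and its insertion chemical potential are thus its thermodynamic ones, and the passive prescription is exact.

If an exact model is chosen at each density, its free energy at that density equals the underlying one identically. The total density derivative is then also exact. The active and passive prescriptions therefore agree.

An exact model has the same $\rho$, $\mu^{\rm exc}$, $P$, and $g(r)$ as the underlying fluid. At the reduced fugacity $z=\rho e^{\mu^{\rm exc}}$, or at the pressure $P$, it returns the correct density and structure. One set of potentials consequently solves the matching problem in all three ensembles considered in Ref. [7].

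The thermodynamics also transfers to other densities. In the setting of Theorem 1, $\Delta$ is uniformly bounded in a fixed disk and has a zero of order at least $n+2$ at $\rho$. Equation (2) gives

$$|P_{CG}(\sigma)-P(\sigma)|\le C\sigma^2(\sigma+\rho)\,|\sigma-\rho|^{n+1}$$

for small $\sigma\ge0$, with $C$ independent of $\rho$. Over the whole interval $0\le\sigma\le2\rho$, the error is $O(\rho^{n+4})$ for the pressure and $O(\rho^{n+3})$ for the chemical potential. Equation (1), by comparison, gives errors of order $\rho^3$ and $\rho^2$ at the fitted density itself.

## VI. Conclusions

Pair additivity does not by itself prevent a CG model from reproducing structure and thermodynamics together. With one binary label, the pair distribution function, chemical potential, pressure, and any finite number of density derivatives of the pressure can be matched exactly and independently of the ensemble.

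Two label values are the minimum. With one value, Henderson's theorem fixes the potential, and Eq. (1) shows that it fails at low density whenever $I_2\ne0$. With two, only the label-summed pair distribution is prescribed, and the partial distributions supply the missing freedom.

These are existence results. We have not estimated $\rho_0$ or $\varepsilon$, and the construction uses long-range oscillating couplings, so both may be very small, especially for large $n$. Theorem 2 is conditional on (R1)–(R3), which we have not verified for a specific dense liquid. Whether two label values suffice when the density is high and the many-body forces are also strong remains open.
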